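\documentclass[10pt]{amsproc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathbf k}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\oc}{\mathcal{OC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Ganatra's theorem that the open-closed map of a compact or wrapped Fukaya category extends to an $A_\infty$ homomorphism of $C_{-*}(S^1)$-modules, in any characteristic. The proof uses one family of discs, parametrized by the positions of the boundary punctures and a vector $w\in\CC^k$. The $k$th term of the homomorphism counts the discs for which the last coordinate of $w$ points at a given puncture, or between two given punctures. The construction involves no auxiliary marked points, forgetful maps or degenerate boundary faces.
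\end{abstract}

\title{The cyclic open-closed map from a single family of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Floer theory attaches to a symplectic manifold $M^{2n}$ two complexes with a circle action. On the Hamiltonian Floer complex $CF^*(M)$ the action comes from rotating loops, and is recorded by a series of operators $\delta_{eq}=\sum_k\delta_ku^k$. On the Hochschild complex of the Fukaya category $\F$ it comes from rotating words, and is recorded by Connes' operator $B$ on the non-unital model $\CH^{nu}_*(\F)\supset\CH_*(\F)$. The two complexes are related by the open-closed map \cite{Ab}
\[
\oc:\CH_*(\F)\to CF^{*+n}(M).
\]
Ganatra showed that this map respects the circle actions up to coherent homotopy, and used this to construct Calabi--Yau structures on Fukaya categories. Our purpose is to give a simpler proof of his theorem.

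\begin{thm}[{\cite[Theorem 1]{Ga}}]\label{thm:main}
Under the assumptions $(\star)$ below, there are maps
\[
\oc^k:\CH^{nu}_*(\F)\to CF^{*+n-2k}(M),\qquad k\ge0,
\]
defined by counting Floer discs, such that $\oc^0$ restricts to the open-closed map on $\CH_*(\F)$ and $\widetilde\oc=\sum_k\oc^ku^k$ satisfies
\begin{equation}\label{eq:main}
(-1)^n\,\delta_{eq}\circ\widetilde\oc=\widetilde\oc\circ(b^{nu}+uB).
\end{equation}
Thus $\widetilde\oc$ is an $A_\infty$ homomorphism of $C_{-*}(S^1)$-modules enhancing $\oc$.
\end{thm}

\begin{cor}\label{cor:main}
The homomorphism $\widetilde\oc$ maps the positive, negative and periodic cyclic homology of $\F$ to the corresponding equivariant Floer cohomology groups. These maps commute with the Gysin and periodicity sequences, and they are isomorphisms if $\oc$ is a quasi-isomorphism.
\end{cor}

\begin{center}{\bf $(\star)$ The geometric settings}\end{center}
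We work in the same settings as \cite{Ga}.
\begin{enumerate}
\item $M$ is closed and monotone or aspherical, $\F$ is a Fukaya category of monotone or tautologically unobstructed Lagrangians, and $CF^*(M)$ is the Floer complex of a generic Hamiltonian.
\item $M$ is Liouville, $\F$ is its wrapped Fukaya category, and $CF^*(M)$ is the symplectic cochain complex.
\item $M$ is Liouville, $\F$ consists of compact exact Lagrangians, and $CF^*(M)$ is the Floer complex of a Hamiltonian of small negative slope, which computes $H^*(M,\partial^\infty M)$.
\end{enumerate}
As in \cite{Ga}, the setting enters only through the usual transversality, compactness and orientation properties of moduli spaces of dimension at most one. We state these as (F1)--(F3) in \S\ref{sec:fukaya}. The proof applies whenever they hold.

\medskip
The idea comes from the cell decomposition of $S^\infty$ used for lens spaces. A point with last nonzero coordinate $w_k$ lies in a $2k$-cell if $w_k$ points at a $d$th root of unity, and in a $(2k+1)$-cell if $w_k$ points between two of them. The cellular boundary maps are $1-\tau$ and $N=1+\tau+\dots+\tau^{d-1}$, which are also the maps in the cyclic bicomplex. We replace the roots of unity by the $d$ boundary punctures of a disc, and let $w$ range over $\CC^k$. When $w$ goes to infinity, the cylinders defining the $\delta_j$ break off. They rotate the punctures and the coordinate $w_k$ by the same angle, so the cells are compatible with breaking (Lemma \ref{lem:pointer}). Equation \eqref{eq:main} is then the boundary formula for the two kinds of cell.

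\begin{rem}[Comparison with the original proof]
The proof in \cite{Ga} uses three families of discs with radially ordered interior points, one of which also has a forgotten boundary point. Their Floer data are tied together by eight conditions beyond consistency. One then shows that several kinds of boundary face contribute zero, evaluates the operations with a forgotten point, and compares an auxiliary operation with $B$ through further moduli spaces and a sign computation. Here there is one family and there are two conditions (Lemma \ref{lem:data}), and each type of boundary point gives a term of \eqref{eq:main}. The whole argument is \S\ref{sec:oc}.
\end{rem}

\begin{rem}[Earlier work]
From \cite{Ga} we take the use of the non-unital complex, the cyclically invariant Floer data, and the observation that $B$ arises by cutting a circle of directions into sectors. Pomerleano and Seidel \cite[\S6.1]{PS} recast that construction using subspaces of a space of angle-decorated half-cylinders, still with forgetful maps along faces.

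The closest construction to ours is that of Ganatra and Sheridan \cite[\S5]{GS} for relative Fukaya categories. They also work with subfamilies of a family of discs, and identify the relabelled copies of the $(k-1)$st hat family with boundary components of the $k$th check family. Their target is quantum cohomology with its trivial circle action, so case (2) is not covered. The same holds for Chen's operadic construction \cite{Ch1} and for constructions by strict cyclic symmetry in characteristic zero, such as \cite{Hu}.

The cells of $S^\infty$ are used for $\Z/p$-equivariant operations in \cite{SW,Ch2}. The description of $\delta_{eq}$ by flow lines in $\CC P^\infty$ is due to Seidel \cite[\S8b]{Se2} and Bourgeois--Oancea \cite[\S2]{BO}. Our contribution is to combine such cells with these flow lines, through the gluing formula \eqref{eq:glue}. This handles a nontrivial circle action on the target with no additional faces.
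\end{rem}

\subsection{Outline of the paper}
Sections \ref{sec:complexes}--\ref{sec:closed} recall the objects in the statement of Theorem \ref{thm:main}, and \S\ref{sec:oc} proves it. Appendix \ref{app} checks that our model of $\delta_{eq}$ includes the one used in \cite{Ga}.

\subsection{Conventions}
The ground field $\K$ is arbitrary. The proof of Theorem \ref{thm:main} involves no division, so it also works over $\Z$ when $\F$ is defined there. Gradings are cohomological, in $\Z$ or $\Z/2$, and $\|x\|=|x|-1$. The Koszul sign rule applies throughout.

\section{Complexes with a circle action}\label{sec:complexes}

We model $C_{-*}(S^1)$ by $\K[\Lambda]/\Lambda^2$ with $|\Lambda|=-1$. Let $u$ be a variable of degree $2$. A strictly unital $A_\infty$ module over this algebra, or \emph{$S^1$-complex}, is a graded vector space $P$ with a series of operators $\delta_{eq}=\sum_{k\ge0}\delta_ku^k$ of total degree $1$ and square zero. An $A_\infty$ \emph{homomorphism} of degree $n$ is a series $F=\sum_{k\ge0}F^ku^k$ of total degree $n$ with $(-1)^n\delta_{eq}F=F\delta_{eq}$. It \emph{enhances} a chain map $f$ if $[F^0]=[f]$.

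The positive, negative and periodic equivariant complexes of $P$ are
\begin{equation}\label{eq:three}
P((u))/uP[[u]],\qquad P[[u]],\qquad P((u)),
\end{equation}
each with differential $\delta_{eq}$.

\section{The circle action on the open sector}\label{sec:open}

\subsection{The non-unital Hochschild complex}
Let $T$ be the span of the cyclically composable words $x=x_1\otimes\dots\otimes x_d$, $d\ge1$, of morphisms in $\F$, where $x_i$ is given degree $\|x_i\|$. Each operation $\mu^m$ then has degree $1$. On words of length $d$ put
\begin{gather*}
\tau x=(-1)^{\|x_1\|(\|x_2\|+\dots+\|x_d\|)}\,x_2\otimes\dots\otimes x_d\otimes x_1,\qquad N=1+\tau+\dots+\tau^{d-1},\\
b'=\sum_{i+m+j=d}1^{\otimes i}\otimes\mu^m\otimes1^{\otimes j},\qquad
b=b'+\sum_{0<i<m\le d}(1^{\otimes(d-m)}\otimes\mu^m)\,\tau^i.
\end{gather*}
So $b$ has one term for each string of cyclically consecutive letters, and in each term the letter involving $x_d$ comes last. The terms of $b'$ are those whose string does not pass from $x_d$ to $x_1$.

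The Hochschild complex is $\CH_*(\F)=(T[-1],-b)$. Its non-unital version is
\begin{equation}\label{eq:nu}
\begin{gathered}
\CH^{nu}_*(\F)=T[-1]\oplus T,\\
b^{nu}(x,x')=(-bx+(1-\tau)x',\ b'x'),\qquad B(x,x')=(0,Nx).
\end{gathered}
\end{equation}
The two summands are called \emph{check} and \emph{hat}. The classical identities $b(1-\tau)=(1-\tau)b'$ and $b'N=Nb$ show that $b^{nu}+uB$ has square zero; see \cite[\S\S1.4, 2.1]{Lo} and \cite{GJ}. Since $\F$ is cohomologically unital, the bar complex $(T,b')$ is acyclic. Hence $\CH_*(\F)\subset\CH^{nu}_*(\F)$ is a quasi-isomorphism.

\subsection{Floer data and the Fukaya category}\label{sec:fukaya}
Our domains are punctured discs and cylinders with one output. Interior punctures carry asymptotic markers, and boundary arcs are labelled by objects of $\F$. A \emph{Floer datum} consists of strip-like ends, cylindrical ends aligned with the markers, a one-form $\alpha$, and a domain-dependent Hamiltonian and almost complex structure. On the ends these agree with the data defining the Floer complexes. A \emph{solution} is a map $\varphi$ from the domain to $M$ satisfying $(d\varphi-X_H\otimes\alpha)^{0,1}=0$, with the Lagrangian boundary conditions, and asymptotic to chords and orbits.

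For Liouville $M$ one adds the usual conditions at infinity that give a maximum principle. In the wrapped case the ends carry weights, and data are compared up to Liouville rescaling. We use these classes of data unchanged; see \cite{Ab} or \cite[\S\S3.3, 5.1]{Ga}. They are preserved by gluing, form a contractible space on each domain, and do not refer to a numbering of the inputs.

Consider a family of domains over a compact manifold with corners $P$, some of whose faces parametrize broken domains. Floer data over $P$ are \emph{consistent} if they are standard on the necks near those faces, extend smoothly to them, and agree there with the data already chosen on each component. They are \emph{regular} over a submanifold if the solutions over it of virtual dimension at most one are transversely cut out. In particular, there are then none of negative virtual dimension. Solutions of virtual dimension zero are called \emph{rigid}.

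We use three standard facts. See \cite[\S\S9, 11, 12]{Se1}, together with \cite[Appendices B, C]{Ab} for Liouville manifolds and \cite[\S2]{Sh1} for monotone ones. The transversality and compactness statements are the standing Assumption 1 of \cite{Ga}.

\begin{enumerate}[(F1)]
\item Suppose consistent regular data are given, compatibly, on $\partial P$ and on a closed submanifold transverse to all faces. Then they extend consistently to $P$. A generic extension is regular over the rest of $P$, and over any finitely many given submanifolds of the rest.

\item Suppose the data are consistent, and regular on each component of each stratum. Fix the inputs. Then there are finitely many rigid solutions, and the solutions of dimension one compactify to a compact one-manifold. Its boundary consists of the rigid solutions over codimension one faces, and the rigid solutions with a rigid Floer strip or cylinder attached.

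\item Each chord or orbit $x$ has a real orientation line $o_x$ of degree $|x|$, and orientations of these lines generate the Floer complexes. If $D$ is the linearized operator of a solution on a fixed domain, there is an isomorphism
\[
\det D\otimes o_{x_1}\otimes\dots\otimes o_{x_d}\cong o_y,
\]
canonical up to positive scalars. For a disc with interior output, a trivial line of degree $n$ is inserted on the far left. These isomorphisms are compatible with gluing and with renumbering the inputs.
\end{enumerate}

We keep track of signs by graded lines (compare \cite[Appendix B]{Sh2}). Let $\partial_i$ be the line of degree $1$ spanned by the counterclockwise motion of the $i$th boundary input. We regard the letter $x_i$ of a word in $T$ as an orientation of $\partial_i^\vee\otimes o_{x_i}$, which has degree $\|x_i\|$.

Let $\mathcal N$ be a space of solutions in which all boundary inputs move freely and all other parameters are complex. At a regular point, $\det T\mathcal N=\det D\otimes\partial_1\otimes\dots\otimes\partial_d$. Contracting each $\partial_i$ with its dual turns (F3) into
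\begin{equation}\label{eq:or}
\det T\mathcal N\otimes x_1\otimes\dots\otimes x_d\cong o_y.
\end{equation}

To define $\mu^m$ for $m\ge1$, use the upper half-plane with output at $\infty$. A rigid solution is an orbit of the affine group in $\mathcal N$. So $\det T\mathcal N=\partial\otimes\nu$, where $\partial$ is translation and $\nu$ is the rescaling that pushes the solution \emph{away from its output}. Then \eqref{eq:or} becomes
\begin{equation}\label{eq:mu}
\nu\otimes x_1\otimes\dots\otimes x_m\cong\partial^\vee\otimes o_y,
\end{equation}
and $\mu^m$ is the sum of these maps. Remark \ref{rem:signs} compares this with the usual formulae.

\section{The circle action on the closed sector}\label{sec:closed}

\subsection{Flow lines in projective space}
Write points of $\CC^k$, $k\ge0$, as $w=(w_0,w_1,\dots,w_k)$ with $w_0=1$. Let $r>0$ act by $(r\cdot w)_a=r^aw_a$. Put
\[
U_j=\{v\in\CC^j:v_j\ne0\},\qquad c(v)=v_j/|v_j|,\qquad \T_j=U_j/\R_{>0}\quad(j\ge1).
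\]
Define the concatenation of $v\in U_j$ and $w\in\CC^{k-j}$ by
\begin{equation}\label{eq:concat}
v\#w=(1,v_1,\dots,v_j,\ v_jw_1,\dots,v_jw_{k-j}).
\end{equation}
This operation is associative and commutes with the action. It identifies $U_j\times\CC^{k-j}$ biholomorphically with the subset of $\CC^k$ where the $j$th coordinate is nonzero.

Up to a constant rescaling of time, the action is the gradient flow of the Morse function $\sum a|w_a|^2/\sum|w_a|^2$ on $\CC P^k\supset\CC^k$. The critical points are the coordinate points $p_0,\dots,p_k$. The flow lines from $p_a$ to $p_{a+j}$ form a copy of $\T_j$, and the points flowing out of $p_a$ form a copy of $\CC^{k-a}$. Adding broken flow lines gives the usual compactifications
\[
\ol\T_k=\coprod_{j_1+\dots+j_p=k}\T_{j_1}\times\dots\times\T_{j_p},\qquad
\ol{\CC^k}=\coprod_{j_1+\dots+j_p+l=k}\T_{j_1}\times\dots\times\T_{j_p}\times\CC^l.
\]
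These are manifolds with corners. Explicit charts for $\ol{\CC^k}$ are
\begin{equation}\label{eq:chart}
\big((r_1\cdots r_p)\cdot v^1\big)\#\cdots\#(r_p\cdot v^p)\#w,
\end{equation}
where each $v^a$ ranges over a slice of the action and the $1/r_a\ge0$ are the corner coordinates. They cover a neighbourhood of each stratum, because a flow line passing near $p_j$ has nonzero $j$th coordinate. They are compatible because $\#$ is associative. The same formula gives charts for $\ol\T_k$.

\subsection{The operators $\delta_j$}\label{sec:delta}
For $v\in U_j$, let $S_v$ be the cylinder $\CC^*$ with output at $0$, marked by the ray through $1$, and input at $\infty$, marked by the ray through $c(v)$. Identify $S_v$ with $S_{r\cdot v}$ by $\zeta\mapsto\zeta/r$. This gives a family of cylinders over $\T_j$.

To glue the input of $S_v$ to the output of another domain, one must first rotate that domain by $c(v)$. Since $c(v\#v')=c(v)c(v')$, we may regard $S_{(r\cdot v)\#v'}$ for large $r$ as $S_v$ and $S_{v'}$ glued along a neck of length about $\log r$.

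Fix any consistent regular Floer data over the spaces $\ol\T_j$. For $j=0$ take the translation-invariant datum defining $CF^*(M)$. A rigid solution is an $\R_{>0}$-orbit of pairs $(v,\varphi)$. Orient this orbit by the vector $\nu$ that pushes the solution away from its output. If the input is $y'$ and the output is $y$, then \eqref{eq:or} reads
\begin{equation}\label{eq:delta}
\nu\otimes o_{y'}\cong o_y.
\end{equation}
The sum of these maps is the operator $\delta_j$, of degree $1-2j$, and $\delta_0$ is the Floer differential. Applying (F2) to $\ol\T_k$ gives $\sum_{i+j=k}\delta_i\delta_j=0$. This is the $S^1$-complex structure on $CF^*(M)$.

\section{The cyclic open-closed map}\label{sec:oc}

\subsection{The family of discs}
Let $\mathcal C_d$ be the space of $d$-tuples $z=(z_1,\dots,z_d)$ of distinct points on the unit circle, in counterclockwise cyclic order. We do not divide by rotations. The domain attached to $z$ is the unit disc with inputs $z_i$ and output at $0$, marked by the ray through $1$.

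The slice $z_d=1$ is the space $\mathcal R^1_d$ that defines $\oc$ in \cite{Ab}. So allowing disc bubbles gives a compact manifold with corners $\ol{\mathcal C}_d=S^1\times\ol{\mathcal R}{}^1_d$. On a broken domain, $z_i$ denotes the point of the main disc at which the tree carrying the $i$th input is attached. Our family is
\[
\X_{d,k}=\mathcal C_d\times\CC^k\ \subset\ \ol\X_{d,k}=\ol{\mathcal C}_d\times\ol{\CC^k}.
\]
It has two kinds of codimension one face.
\begin{itemize}
\item A string of $m\ge2$ cyclically consecutive inputs bubbles off, leaving a main component in $\X_{d-m+1,k}$. We number its inputs so that $z_d$ is the last.
\item A cylinder $S_v$ with $[v]\in\T_j$ breaks off at the output, leaving a main component $(z,w)\in\X_{d,k-j}$. As in \S\ref{sec:delta}, the gluing map is
\begin{equation}\label{eq:glue}
(v;z,w)\longmapsto\big(c(v)z,\ (r\cdot v)\#w\big),\qquad r\gg0.
\end{equation}
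\end{itemize}
Breaking of Floer strips and cylinders will be counted as the cases $m=1$ and $j=0$.

We call the last coordinate $w_k$ the \emph{pointer}. Its position relative to the $i$th input is measured by
\[
f_i(z,w)=\frac{w_k\,\bar z_i}{(|w_0|^2+\dots+|w_k|^2)^{1/2}}.
\]

\begin{lem}\label{lem:pointer}
The function $f_i$ extends smoothly to $\ol\X_{d,k}$. On a broken domain it equals the corresponding function of the main component.
\end{lem}

\begin{proof}
Each $z_i$ is smooth on $\ol{\mathcal C}_d$, which deals with disc bubbles. In \eqref{eq:glue}, the pointer is multiplied by $r^jv_j$ and $\bar z_i$ is multiplied by $\ol{c(v)}$. The two phases cancel, and $f_i$ becomes
\[
w_{k-j}\,\bar z_i\Big(\sum_{a<j}r^{2(a-j)}|v_a/v_j|^2+\sum_{a=0}^{k-j}|w_a|^2\Big)^{-1/2}.
\]
This is smooth in $1/r$, and at $1/r=0$ it is $f_i(z,w)$. In a general chart \eqref{eq:chart} the calculation is the same, with the first sum replaced by a polynomial in the $1/r_a$ divisible by $1/r_p$.
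\end{proof}

On each stratum, $f_i$ is therefore a submersion to $\CC$, or to the unit circle if the main component lies in some $\X_{d',0}$. For $k\ge1$, its zero set is the copy of $\ol\X_{d,k-1}$ obtained by appending a zero coordinate to $w$, and this is transverse to all faces.

Define the \emph{wall} and the \emph{chamber} by
\begin{align*}
\check\X_{d,k}&=\{(z,w):\ w_k\ne0\text{ points at }z_d\},\\
\hat\X_{d,k}&=\{(z,w):\ w_k\ne0\text{ points into the open counterclockwise arc from }z_d\text{ to }z_1\}.
\end{align*}
For $d=1$ this arc is the complement of $z_1$. The closure of the wall is $f_d^{-1}[0,\infty)$, a compact manifold with corners. Its codimension one faces are the two kinds listed above, with main component on its own wall, and one more face $\X_{d,k-1}$ when $k\ge1$.

\begin{lem}\label{lem:data}
There are Floer data over the spaces $\ol\X_{d,k}$, consistent with each other and with the data defining $\mu^m$ and $\delta_j$, which
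\begin{enumerate}[(i)]
\item are invariant under cyclic renumbering of the inputs, and
\item restrict on $\ol\X_{d,k-1}\subset\ol\X_{d,k}$ to the data chosen there.
\end{enumerate}
They can be taken regular over every $\X_{d,k}$ and every wall.
\end{lem}

\begin{proof}
Use induction on $d+k$. The data are prescribed on the boundary and on $\ol\X_{d,k-1}$. The prescriptions are invariant under renumbering. They agree on overlaps, because $\#$ is associative, rotation commutes with disc bubbling, and $v\#(w,0)=(v\#w,0)$.

The group $\Z/d$ acts freely on $\ol\X_{d,k}$. Indeed, any domain, broken or not, has a first input when its boundary is traversed counterclockwise from just before $1$, and a nontrivial renumbering changes the number of this input. So the quotient is a manifold with corners. Apply (F1) to it and pull back.
\end{proof}

\subsection{The main construction}
Fix such data, and let $x=x_1\otimes\dots\otimes x_d$ be a word of generators. Consider a regular solution over $\X_{d,k}$ with inputs $x$, and an orientation $\omega$ of the solution space at that point. Write $\langle\omega,x\rangle\in CF^*(M)$ for the image of $\omega\otimes x$ under \eqref{eq:or}. A rigid solution has the canonical orientation $1$.

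\begin{lem}\label{lem:signs}
The following rules hold.
\begin{enumerate}[(a)]
\item $\langle\omega,x\rangle$ is unchanged if $z$ is replaced by $(z_2,\dots,z_d,z_1)$ and $x$ by $\tau x$.
\item Glue a rigid disc or strip, contributing $\beta$ to $b$, to a main component oriented by $\omega$. Then $\langle\omega\otimes\nu,x\rangle=\langle\omega,\beta x\rangle$, and $\nu$ points towards the broken solution.
\item Glue a rigid cylinder, contributing $\gamma$ to $\delta_j$, to a main component oriented by $\omega$. Then $\langle\nu\otimes\omega,x\rangle=(-1)^n\gamma\langle\omega,x\rangle$, and $-\nu$ points towards the broken solution.
\end{enumerate}
\end{lem}

\begin{proof}
The isomorphism \eqref{eq:or} does not depend on the numbering, and $\tau$ is the Koszul permutation of its factors. This is (a).

For (b), use (a) to assume that the bubbling string does not pass from $x_d$ to $x_1$. Under gluing, the translation $\partial$ of the bubble becomes the motion of its point of attachment. So by (F3) the glued isomorphism moves $\nu$ past the letters preceding the string, applies \eqref{eq:mu}, and then applies \eqref{eq:or} for the main component. The first two steps are the map $1^{\otimes i}\otimes\mu^m\otimes1^{\otimes j}$ with its Koszul sign.

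For (c), the glued isomorphism moves $\nu$ past the line of degree $n$, applies \eqref{eq:or}, and then applies \eqref{eq:delta}.

Finally, pushing a component away from its output lengthens the neck in (b) and shortens it in (c).
\end{proof}

At a solution for which $w_k$ points at an input, let $e$ be the normal direction in which the pointer moves clockwise relative to that input. Define
\[
\check\oc{}^k(x)=\sum_{\text{rigid over }\check\X_{d,k}}\langle e,x\rangle,\qquad
\hat\oc{}^k(x)=\sum_{\text{rigid over }\hat\X_{d,k}}\langle 1,x\rangle.
\]
These sums are finite by (F2), applied to the closed wall and to $\ol\X_{d,k}$. The virtual dimension over $\X_{d,k}$ is $|y|-n-\sum\|x_i\|+2k$. So the two maps have degree $n-2k$ on $T[-1]$ and on $T$ respectively.

By Lemmas \ref{lem:data}(i) and \ref{lem:signs}(a), $\check\oc{}^k(\tau^ix)$ counts the solutions with inputs $x$ for which $w_k$ points at $z_i$. Likewise $\hat\oc{}^k(\tau^ix)$ counts those for which it points between $z_i$ and $z_{i+1}$. We also note that
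\begin{equation}\label{eq:generic}
\text{at a rigid solution over }\X_{d,k},\text{ the pointer is nonzero and points at no input.}
\end{equation}
Otherwise we would have a solution of negative virtual dimension over $\X_{d,k-1}$ or over a wall. Consequently
\begin{equation}\label{eq:N}
\sum_{\text{rigid over }\X_{d,k}}\langle1,x\rangle=\hat\oc{}^k(Nx).
\end{equation}

\begin{prop}\label{prop:main}
For all $k\ge0$, with $\hat\oc{}^{-1}=0$,
\begin{align}
(-1)^n\sum_{j=0}^k\delta_j\,\check\oc{}^{k-j}&=-\check\oc{}^k\,b+\hat\oc{}^{k-1}N,\label{eq:check}\\
(-1)^n\sum_{j=0}^k\delta_j\,\hat\oc{}^{k-j}&=\hat\oc{}^k\,b'+\check\oc{}^k(1-\tau).\label{eq:hat}
\end{align}
\end{prop}

\begin{proof}
\emph{The wall.} Consider the compact one-manifold of solutions with inputs $x$ over the closed wall. Give each boundary point the weight $\langle\eta\otimes e,x\rangle$, where $\eta$ is the outward direction. The two ends of an interval have opposite weights, so the weights sum to zero. By (F2) and Lemma \ref{lem:pointer}, there are three types of boundary point.
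\begin{itemize}
\item A cylinder breaks off, with main component rigid over its wall. Here $\eta=-\nu$. By Lemma \ref{lem:signs}(c) the total weight is $-(-1)^n\sum_j\delta_j\check\oc{}^{k-j}(x)$.
\item A disc or strip breaks off, with main component rigid over its wall. Every string of inputs can occur. Here $\eta\otimes e=-e\otimes\nu$, so by Lemma \ref{lem:signs}(b) the total weight is $-\check\oc{}^k(bx)$.
\item The pointer vanishes. By Lemma \ref{lem:data}(ii) these points are exactly the rigid solutions over $\X_{d,k-1}$. In polar coordinates $w_k\bar z_d=\varrho e^{i\psi}$ we have $\eta\otimes e=(-\partial_\varrho)\otimes(-\partial_\psi)$, which is the complex orientation of the $w_k$-plane. So the weight is $\langle1,x\rangle$, and by \eqref{eq:N} the total is $\hat\oc{}^{k-1}(Nx)$.
\end{itemize}
This proves \eqref{eq:check}.

\emph{The chamber.} Consider the compact one-manifold of solutions with inputs $x$ over all of $\ol\X_{d,k}$. By regularity, the pointer does not vanish in its interior, and crosses the inputs transversely at finitely many points. At a boundary point the main component is rigid, so \eqref{eq:generic} applies to it. Cut the one-manifold at the crossings and keep the pieces lying over the chamber. Give each boundary point of the result the weight $\langle\eta,x\rangle$. Again the weights sum to zero, and there are three types.
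\begin{itemize}
\item A cylinder breaks off. By Lemma \ref{lem:pointer}, the nearby solutions lie over the chamber exactly when the main component does. The total weight is $-(-1)^n\sum_j\delta_j\hat\oc{}^{k-j}(x)$.
\item A disc or strip breaks off. If the string passes from $x_d$ to $x_1$, the arc from $z_d$ to $z_1$ shrinks to an input of the main component. By \eqref{eq:generic} the pointer then misses this arc, so such a point has been discarded. For any other string, the nearby solutions lie over the chamber exactly when the main component does. The total weight is $\hat\oc{}^k(b'x)$.
\item The pointer reaches $z_d$, where $\eta=e$, or $z_1$, where $\eta=-e$. The total weight is $\check\oc{}^k(x)-\check\oc{}^k(\tau x)$.
\end{itemize}
This proves \eqref{eq:hat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\oc^k(x,x')=\check\oc{}^k(x)+\hat\oc{}^k(x')$. By \eqref{eq:nu}, equations \eqref{eq:check} and \eqref{eq:hat} are the coefficient of $u^k$ in \eqref{eq:main} on the two summands.

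For $k=0$ the pointer is $w_0=1$, the direction of the output marker. So the wall is $\mathcal R^1_d$, with consistent regular Floer data. Hence $\check\oc{}^0$ is the open-closed map, whose homotopy class does not depend on the choice of such data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Being $u$-linear, $\widetilde\oc$ acts on the complexes \eqref{eq:three} and on the short exact sequences relating them. Suppose $\oc$ is a quasi-isomorphism. Then so is $\oc^0$, and its cone has a contracting homotopy $h$. If $\Delta$ is the differential on the cone of $\widetilde\oc$, the null-homotopic map $\Delta h+h\Delta=1+O(u)$ is invertible. So all three equivariant cones are acyclic.
\end{proof}

\begin{rem}[Sign conventions]\label{rem:signs}
To pass to the notation of \cite{Ga}, reverse the order of the letters and multiply the check summand by $(-1)^{\|x_1\|+\dots+\|x_{d-1}\|}$. Then $(b^{nu},-B)$ become the operators $(b^{nu},B^{nu})$ of \cite[\S3]{Ga}. The sign of $B$ is a choice of orientation of the circle, and both choices are covered. Giving each factor $\CC$ the opposite orientation multiplies $\delta_k$ and $\oc^k$ by $(-1)^k$, and yields \eqref{eq:main} with $-B$ in place of $B$.

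Moving the odd lines $\nu$, $e$ and $\partial_i^\vee$ to the right of the orientation lines produces the sign twists of \cite{Se1,Ab}. These are $\sum i|x_i|$ for $\mu^d$, the degree of the input for $\delta_j$, and $|x_d|+\sum i|x_i|$ for $\oc$. The remaining signs do not depend on the degrees of the inputs, and amount to the choice of orientations of the spaces of domains.
\end{rem}

\appendix
\section{Angle-decorated cylinders}\label{app}

In \cite[\S4.3]{Ga} the operator $\delta_k$ is defined using a different parameter space $\mathcal M_k$. This appendix, which is not used above, shows that Theorem \ref{thm:main} applies to that definition as well.

A point of $\mathcal M_k$ is a list of heights $h_1\le\dots\le h_k$, modulo translation, and of angles $\theta_1,\dots,\theta_k$. The domain is the cylinder with coordinates $(s,t)$, with output marker at $t=\theta_1$ and input marker at $t=\theta_{k+1}:=0$. The cylinder breaks when a gap $h_{j+1}-h_j$ tends to infinity, and gluing concatenates the lists of differences $\theta_j-\theta_{j+1}$. The Floer data are consistent and regular. On the face $h_j=h_{j+1}$ they are pulled back from $\mathcal M_{k-1}$ by forgetting $(h_{j+1},\theta_{j+1})$. We count solutions as in \S\ref{sec:delta}, using the orientation $\bigwedge_j dh_j\wedge d\theta_j$.

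\begin{prop}
For generic data over the spaces $\mathcal M_k$, there are consistent regular data over the spaces $\ol\T_k$ that define the same operators $\delta_k$.
\end{prop}

\begin{proof}
We pull the data back along a map of degree one. For $v=(v_0,\dots,v_k)$ with $v_0v_k\ne0$, let $g_j(v)$ be the unique $s$ satisfying
\[
\max_{a<j}|v_a|e^{as}=\max_{a\ge j}|v_a|e^{as}.
\]
This is the time at which the index of the largest term passes from below $j$ to at least $j$. Thus $g_1\le\dots\le g_k$ and $g_j(r\cdot v)=g_j(v)-\log r$. Near a point with $v_a=0$, the $a$th term is never the largest. There $g$ is independent of $v_a$, and $g_a=g_{a+1}$. For large $r$, the list $g((r\cdot v)\#v')$ is $g(r\cdot v)$ followed by $g(v')$.

Choose a smooth $\chi\ge0$ of integral one, supported in $(1,2)$. Writing $\xi v=(\xi_0v_0,\dots,\xi_kv_k)$, put
\[
h_j(v)=\int g_j(\xi v)\prod_{a=0}^k\chi(\xi_a)\,d\xi_a,\qquad \theta_{j+1}(v)=\arg(v_j/v_k).
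\]
The $h_j$ have all the properties just listed. They are smooth, being convolutions in the variables $\log|v_a|$ and locally independent of any coordinate that vanishes.

Identify $S_v$ with the cylinder by $\zeta=c(v)e^{s+it}$, and give it the datum attached to $(h(v),\theta(v))$. Near $v_a=0$, the undefined angle $\theta_{a+1}$ is one that this datum forgets. So we obtain smooth data over $\T_k$. They are consistent, because the map $\rho=(h,\theta)$ commutes with gluing.

No solution of virtual dimension at most one lies over a point where two heights coincide. Such a solution would give one of negative virtual dimension over some $\mathcal M_{k'}$ with $k'<k$. On the remaining open subset of $\T_k$, $\rho$ is a smooth map to the interior of $\mathcal M_k$. It is proper, since some gap tends to infinity at $\partial\ol\T_k$. For generic data the solution spaces over $\mathcal M_k$ are transverse to $\rho$. The pulled-back data are then regular, and each rigid solution is counted $\deg\rho$ times.

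It remains to compute the degree. Since $|g_j(\xi v)-g_j(v)|\le\log2$, the gaps of $h(v)$ and of $g(\xi v)$ differ by at most $4\log2<3$. Suppose all gaps of $h(v)$ exceed $3$. Then each term of $\xi v$ is the largest on some interval, so $g_j(\xi v)=\log|\xi_{j-1}v_{j-1}/(\xi_jv_j)|$. Averaging gives
\[
v_{j-1}/v_j=\exp\big(h_j+i(\theta_j-\theta_{j+1})\big).
\]
Conversely, this formula defines a preimage of any $(h,\theta)$ whose gaps exceed $3$. So $\rho$ is an orientation-preserving diffeomorphism over this open set, and $\deg\rho=1$.
\end{proof}

\begin{thebibliography}{Ch2}

\bibitem[Ab]{Ab} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES \textbf{112} (2010), 191--240.

\bibitem[BO]{BO} F. Bourgeois and A. Oancea, \emph{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017); arXiv:1212.3731.

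\bibitem[Ch1]{Ch1} Z. Chen, \emph{On operadic open-closed maps in characteristic $p$}, arXiv:2402.06183.

\bibitem[Ch2]{Ch2} Z. Chen, \emph{Quantum Steenrod operations and Fukaya categories}, arXiv:2405.05242.

\bibitem[Ga]{Ga} S. Ganatra, \emph{Cyclic homology, $S^1$-equivariant Floer cohomology, and Calabi--Yau structures}, Geom. Topol. \textbf{27} (2023); arXiv:1912.13510. Numbering refers to the arXiv version.

\bibitem[GS]{GS} S. Ganatra and N. Sheridan, \emph{The cyclic open--closed map and variations of Hodge structures}, arXiv:2511.04498.

\bibitem[GJ]{GJ} E. Getzler and J. D. S. Jones, \emph{$A_\infty$-algebras and the cyclic bar complex}, Illinois J. Math. \textbf{34} (1990), 256--283.

\bibitem[Hu]{Hu} K. Hugtenburg, \emph{The cyclic open-closed map, $u$-connections and $R$-matrices}, arXiv:2205.13436.

\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

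\bibitem[PS]{PS} D. Pomerleano and P. Seidel, \emph{The quantum connection, Fourier--Laplace transform, and families of $A_\infty$-categories}, arXiv:2308.13567.

\bibitem[Se1]{Se1} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Se2]{Se2} P. Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, International Press, 2008, 211--253.

\bibitem[SW]{SW} P. Seidel and N. Wilkins, \emph{Covariant constancy of quantum Steenrod operations}, J. Fixed Point Theory Appl. \textbf{24} (2022).

\bibitem[Sh1]{Sh1} N. Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES \textbf{124} (2016), 165--317.

\bibitem[Sh2]{Sh2} N. Sheridan, \emph{Versality of the relative Fukaya category}, Geom. Topol. \textbf{24} (2020), 747--884.

\end{thebibliography}

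\end{document}
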